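\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\hn}[1]{[\![#1]\!]}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Stochastic Homogenization of Singular HJB Equations:\\
Effective Hamiltonians and Quenched Large Deviations}
\author{Claude}
\date{Autonomous unpublished manuscript}
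\maketitle

\begin{abstract}
We prove almost sure homogenization of
\[
\Bigl(\partial_t+\frac12\Delta+b\cdot\nabla\Bigr)h=-H(t,x,\nabla h),
\]
where $b$ is a space-time stationary ergodic random distribution and $H$ is convex with growth $|p|^m$ for some $m>1$. The local norms of $b$ need only have finite moments. Infinite speed of propagation is the only obstruction to homogenization, and it is excluded if these norms are bounded or decouple in spatial directions. Quenched large deviation principles follow for diffusions with enhanced drift, for diffusions in fractional Brownian potentials of any Hurst index in any dimension, and for a tracer in the stationary stochastic Burgers field at any coupling. For the Brox drift we compute the effective Hamiltonian. The main tool is an approximate minimum principle for viscosity subsolutions, which requires no regularity estimate for solutions.
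\end{abstract}

\section{Introduction}

This paper concerns the large-scale behaviour of the Hamilton--Jacobi--Bellman equation
\begin{equation}\label{eq:hjb}
\Bigl(\partial_t+\frac12\Delta+b\cdot\nabla\Bigr)h=-H(t,x,\nabla h)
\quad\text{in }(-\infty,T)\times\R^d,\qquad h(T,\cdot)=g,
\end{equation}
when $b$ is a stationary random distribution and $H$ is convex in the gradient. It is the dynamic programming equation of a controlled particle $dX=(b(t,X)+v)\,dt+dW$ in a rough environment. For $H=|p|^2/2$ it governs the quenched large deviations of the uncontrolled particle. The two basic examples are Brox's diffusion \cite{Brox}, where $b$ is a spatial white noise, and a tracer sliding on a stationary KPZ interface, where $b$ is a multiple of the stochastic Burgers field. Both drifts have regularity just below $-1/2$, and their local norms are unbounded.

On a fixed scale the equation has a good theory. The linear problem with enhanced drift in $\cC^{-\alpha}$, $\alpha<2/3$, was solved in \cite{DD,CC}, and global paracontrolled solutions of \eqref{eq:hjb} were constructed in \cite{ZZZ}. Becherer, Perkowski, Sun and Villanueva Mariz \cite{BPSV} introduced viscosity solutions of \eqref{eq:hjb} and related them to classical ones by Zvonkin's transform. They proved well-posedness when the enhanced norm is globally finite and $H$ is at most slightly superquadratic. As further questions they named stochastic homogenization, effective Hamiltonians and quenched large deviations, with the two examples above in mind. We answer these questions here.

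For regular coefficients, stochastic homogenization of convex viscous equations is due to Lions and Souganidis \cite{LS} and to Kosygina, Rezakhanlou and Varadhan \cite{KRV}. Unbounded potentials and weak coercivity were treated in \cite{AS,AT}. These works concern static media. In time-dependent media, Kosygina and Varadhan \cite{KV} handled a constant diffusion matrix. Jing, Souganidis and Tran \cite{JST} allowed a Lipschitz diffusion matrix when $H$ is superquadratic, in which case H\"older estimates hold uniformly in the scale. Both papers assume uniform bounds on the Hamiltonian. Convexity cannot be dropped in general \cite{FFZ,Jin}. For distributional drifts, the large-scale results we know of are periodic homogenization on the diffusive scale \cite{KP,XZ} and, on the ballistic scale, Taleb's large deviation principle for Brox's diffusion \cite{Taleb}, whose proof is one-dimensional.

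Zvonkin's transform does not reduce \eqref{eq:hjb} to these results. Its usual construction needs a resolvent parameter that dominates the global norm of $b$, which is now infinite. Moreover, the transformed equation has a time-dependent diffusion matrix that is only H\"older continuous, with unbounded H\"older norms, and an unbounded drift. The regularity estimates on which homogenization proofs usually rest are therefore unavailable.

We deal with the first problem by gluing local transforms with a partition of unity that is itself built from them. For the second we prove that, up to an error sublinear in the scale, \emph{the minimum of finitely many subsolutions obeys the comparison principle} (Theorem~\ref{thm:min}). For first order convex equations this holds without error, and it underlies the Hopf--Lax formula. The approximate version leads directly from the subadditive ergodic theorem to the Hopf--Lax formula for the limit. With a single subsolution it gives uniqueness for all growth exponents.

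We now state the results; the assumptions are collected in Section~\ref{sec:prelim}. Assumption H says that $H$ is convex, H\"older in $(t,x)$, and comparable to $|p|^m$ for some $m>1$. Assumption Z says that each unit cell carries a Zvonkin transform whose norms have finite moments. Assumption D says that these norms nearly decouple when the spatial distance is large compared with the time difference. A function has \emph{linear growth} if it is $O(1+|x|)$ on bounded time intervals.

\begin{theorem}\label{thm:wp}
Under Assumptions H and Z the following holds almost surely. For every $T\in\R$ and every continuous $g$ of linear growth, \eqref{eq:hjb} has a unique viscosity solution of linear growth.
\end{theorem}

Fix $T$, let $h_\eps$ be viscosity solutions with terminal time $T/\eps$, and put $h^\eps(t,x)=\eps h_\eps(t/\eps,x/\eps)$. We call $(h^\eps)$ a \emph{family with datum $g$} if $h^\eps(T,\cdot)\to g$ locally uniformly and the $h^\eps$ have linear growth uniformly in $\eps\le1$. This is automatic if $h^\eps(T,\cdot)=g\in C_b(\R^d)$.

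\begin{theorem}[Homogenization]\label{thm:hom}
Under Assumptions H and Z there is a deterministic convex function $\bar L:\R^d\to\R$, with Legendre transform $\bar H:\R^d\to(-\infty,\infty]$, such that the following holds almost surely.
\begin{enumerate}
\item If $\bar H$ is finite, then for every $T$ every family with datum $g$ converges, locally uniformly on $(-\infty,T]\times\R^d$, to the Hopf--Lax solution
\[
\bar h(t,x)=\sup_{y\in\R^d}\Bigl\{g(y)-(T-t)\bar L\Bigl(\frac{y-x}{T-t}\Bigr)\Bigr\}
\]
of $\partial_t\bar h=-\bar H(\nabla\bar h)$, $\bar h(T,\cdot)=g$.
\item If $\bar H$ is not finite, there is a bounded Lipschitz $g$ such that no family with datum $g$ converges locally uniformly on $(-\infty,T]\times\R^d$.
\end{enumerate}
If Assumption D also holds, then $\bar H$ is finite.
\end{theorem}

The second case does occur (Remark~\ref{rem:shear}). Assumption D is trivially true when the local norms are bounded, so ergodicity alone suffices in that case.

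\begin{theorem}\label{thm:ex}
The following stationary ergodic drifts satisfy Assumptions Z and D.
\begin{enumerate}
\item Locally enhanced drifts of regularity $\cC^{-\alpha}$, $\alpha\in(1/2,2/3)$, whose local norms are bounded, or have all moments and a finite range of dependence in space.
\item The drift $b=\nabla V$, where $V$ is a fractional Brownian field on $\R^d$ of any Hurst index in $(0,1)$, and the drift $b=\dv V$, where $V$ is a skew-symmetric matrix of independent such fields. These cover the whole subcritical range $\alpha<1$.
\item The drifts $b(t,x)=\nu U(\pm t,x)$, where $\nu\in\R$ and $U$ is the stationary solution on the real line of the stochastic Burgers equation $\partial_tU=\frac12\partial_x^2U+\frac12\partial_xU^2+\partial_x\xi$ with space-time white noise $\xi$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Quenched large deviations]\label{cor:ldp}
Let Assumptions Z and D hold, and let $X$ be the diffusion $dX=b(t,X)\,dt+dW$, $X_0=0$. For almost every environment, $X_t/t$ satisfies a large deviation principle at speed $t$. The rate function is deterministic, finite, convex and superlinear: it is the function $\bar L$ associated with $H=|p|^2/2$.
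\end{corollary}

\begin{theorem}[Brox drift]\label{thm:brox}
Let $d=1$ and $b=-\frac12B'$ for a two-sided Brownian motion $B$. Let $H=H(p)$ be deterministic and satisfy Assumption H and $H\ge H(0)=0$. Then $\bar H$ is determined on $(0,\infty)$ by $\bar H(p(\lambda))=\lambda$, $\lambda>0$, where
\[
p(\lambda)=\frac{\int_0^\infty w_\lambda(f)\,df}{\int_0^\infty w_\lambda(f)f^{-1}\,df},\qquad
w_\lambda(f)=\exp\Bigl(-\frac{4\lambda}f-4\int_1^f\frac{H(s)}{s^2}\,ds\Bigr),
\]
and on $(-\infty,0)$ by reflection. In particular, for $H=|p|^m/m$,
\[
\lim_{p\to0}|p|\log\bar H(p)=-\Gamma\Bigl(\frac m{m-1}\Bigr)\Bigl(\frac{m(m-1)}4\Bigr)^{1/(m-1)} .
\]
\end{theorem}

Section~\ref{sec:prelim} contains the definitions and assumptions. The stationary Zvonkin transform is built in Section~\ref{sec:zvonkin}. In Section~\ref{sec:min} we prove the minimum principle and Theorem~\ref{thm:wp}. Theorem~\ref{thm:hom} and Corollary~\ref{cor:ldp} are proved in Sections~\ref{sec:hom} and~\ref{sec:speed}. Section~\ref{sec:ex} treats the examples, using two estimates for the linear equation from the Appendix.

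\section{Preliminaries}\label{sec:prelim}

Space-time points are written $z=(s,y)$ and $z'=(s',y')$, and $\langle x\rangle=(1+|x|^2)^{1/2}$. We fix a smooth partition of unity $\zeta_z=\zeta(\cdot-z)\ge0$, $z\in\Z^{1+d}$, which is a tensor product of one-dimensional ones and has $\operatorname{supp}\zeta\subset(-1,1)^{1+d}$. We put $Q_z=z+(-2,2)^{1+d}$.

The group $\Z^{1+d}$ acts ergodically on a probability space $(\Omega,\PP)$ by measure preserving maps $\tau_z$. Stationarity always refers to this action, so static and periodic media are included.

A distribution alone does not determine the operator $\cG=\partial_t+\frac12\Delta+b\cdot\nabla$. We therefore take as given a sequence of stationary approximations $b_n$ of $b$, continuous in $(t,x)$ and smooth in $x$, and write $\cG_n=\partial_t+\frac12\Delta+b_n\cdot\nabla$. Following \cite{BPSV}, we test against solutions of the linear equation. We define these locally, as limits, in the manner of \cite{FRW}.

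\begin{definition}[Test functions]
A function $\varphi$ on an open set is a test function with $\cG\varphi=f$ if every point has a neighbourhood on which $(\varphi_n,\nabla\varphi_n,\cG_n\varphi_n)\to(\varphi,\nabla\varphi,f)$ uniformly for some $\varphi_n\in C^{1,2}$.
\end{definition}

Let $\varphi=(\varphi^1,\dots,\varphi^k)$ consist of test functions and let $F\in C^{1,2}$. Passing to the limit in the classical chain rule shows that $F(t,\varphi)$ is a test function, with
\begin{equation}\label{eq:chain}
\cG F(t,\varphi)=\partial_tF+\partial_iF\,\cG\varphi^i+\tfrac12\partial_{ij}F\,\nabla\varphi^i\cdot\nabla\varphi^j .
\end{equation}

\begin{definition}
An upper (lower) semicontinuous function $h$ is a viscosity subsolution (supersolution) of the equation in \eqref{eq:hjb} if $\cG\varphi+H(\cdot,\nabla\varphi)\ge0$ $(\le0)$ at every local maximum (minimum) of $h-\varphi$ with $t<T$, for every test function $\varphi$. A viscosity solution is a continuous function with both properties and $h(T,\cdot)=g$.
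\end{definition}

We write $\cC^\sigma=B^\sigma_{\infty,\infty}(\R^d)$, and $\prec$, $\odot$ for the paraproduct and the resonant product. For a compact interval $I$, let $Jf(t)=\int_t^{\max I}e^{(s-t)\Delta/2}f(s)\,ds$. The \emph{lift} of a smooth drift $\eta$ is $(\eta,(J\partial_j\eta^i\odot\eta^j)_{i,j})$. The space $\mathcal X^\alpha$ of enhanced drifts is the closure of the lifts in $C_I\cC^{-\alpha}\times C_I\cC^{1-2\alpha}$; see \cite{CC}.

\begin{definition}\label{def:loc}
The drift $b$ is locally enhanced if there is a stationary family $b_n^z\in C([s-2,s+2];C_b^\infty)$, $z\in\Z^{1+d}$, such that $b_n^z=b_n$ on $Q_z$ and the lifts of $b_n^z$ converge in $\mathcal X^\alpha$ almost surely. The norms of the limits are the local norms of $b$.
\end{definition}

\subsection{Summary of the main assumptions}

Fix $\beta\in(0,1/2]$. The small constant $\delta_d>0$ depends only on $d$ and is chosen in Lemma~\ref{lem:glue}.

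\paragraph{Assumption H (Hamiltonian).} The function $H$ is stationary and convex in $p$. There are $m>1$ and $\Lambda\ge1$ such that, for all $z,z'\in\R^{1+d}$ and $p\in\R^d$,
\[
\Lambda^{-1}|p|^m-\Lambda\le H(z,p)\le\Lambda(1+|p|^m),\qquad
|H(z,p)-H(z',p)|\le\Lambda|z-z'|^\beta(1+|p|^m).
\]

\paragraph{Assumption Z (local Zvonkin transforms).} There are a stationary field $(N_z)_{z\in\Z^{1+d}}$ with $N_z\ge1$ and moments of all orders, a constant $C_0$, and a stationary family $\chi_z:Q_z\to\R^d$ with the following properties. The components of $\Phi_z=x+\chi_z$ are test functions on $Q_z$, and
\[
|\chi_z|+|\nabla\chi_z|\le\delta_d,\qquad
\|(\chi_z,\nabla\chi_z,\cG\Phi_z)\|_{C^\beta(Q_z)}\le C_0N_z^{C_0}.
\]

\paragraph{Assumption D (lateral decoupling).} There are constants $\Gamma_0\ge1$, $\sigma_0>0$ and $(C_q)_{q\geq1}$ such that, for each time interval $I$ of length $L\ge1$, one can find random variables $N_z^I$, $z\in(I\cap\Z)\times\Z^d$, with
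\[
\PP\bigl(|N_z-N_z^I|>L^{-\sigma_0}\bigr)\le C_qL^{-q}\quad\text{for all }q,
\]
and such that two subfamilies of $N^I$ are independent whenever the spatial projections of their index sets are at distance greater than $\Gamma_0L$.

\medskip
No mixing in time is required. Assumptions H and Z are in force in Sections~\ref{sec:zvonkin}--\ref{sec:speed}.

\section{Zvonkin's transform}\label{sec:zvonkin}

The function $\sum_z\zeta_z\Phi_z$ is in general not a test function, since $b\cdot\nabla\zeta_z$ is a distribution. We compose each cutoff with the corresponding local transform instead.

\begin{lemma}\label{lem:glue}
There is a map $\Phi:\R^{1+d}\to\R^d$ whose components are test functions, such that $\Phi-x$ is stationary and $|\Phi-x|+|\nabla\Phi-I|\le1/2$. On $z+[-3,3]^{1+d}$, the $C^\beta$ norms of $\Phi-x$, $\nabla\Phi$ and $\cG\Phi$ are at most $C\max_{|w-z|_\infty\le5}N_w^C$.
\end{lemma}

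\begin{proof}
Let $\eta_z(t,x)=\zeta_z(t,\Phi_z(t,x))$. This is a test function with compact support in $Q_z$, and we extend it by zero. We have $|\nabla\eta_z|\le C_d$ and $\sum_z\eta_z\ge1-C_d\delta_d$. Set
\[
\Phi=\frac{\sum_z\eta_z\Phi_z}{\sum_z\eta_z}=x+\frac{\sum_z\eta_z\chi_z}{\sum_z\eta_z}.
\]
For small $\delta_d$, the second expression gives stationarity and $|\Phi-x|+|\nabla\Phi-I|\le C_d\delta_d\le1/2$. The first expression is locally a smooth function of $t$ and of boundedly many $\Phi_z$, with bounded derivatives. The remaining claims follow from \eqref{eq:chain}.
\end{proof}

Each $\Phi(t,\cdot)$ is a bi-Lipschitz $C^1$ diffeomorphism of $\R^d$. It is convenient also to reverse the time and the sign. Put
\[
u(t,y)=-h(-t,x),\qquad x=\Phi(-t,\cdot)^{-1}(y).
\]
The transformed equation is
\begin{equation}\label{eq:u}
\cA u+G(t,y,\nabla u)=0,\qquad\cA=\partial_t-a:\nabla^2-c\cdot\nabla,
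\end{equation}
where $a=\frac12\nabla\Phi\nabla\Phi^T$, $c=\cG\Phi$ and $G(\cdot,p)=H(\cdot,-\nabla\Phi^Tp)$, all evaluated at $(-t,x)$. These coefficients are stationary for the time-reflected action and locally H\"older continuous, and $G$ is convex in $p$. After enlarging $\Lambda$,
\begin{equation}\label{eq:growth}
\tfrac18I\le a\le2I,\qquad\Lambda^{-1}|p|^m-\Lambda\le G\le\Lambda(1+|p|^m).
\end{equation}
Let $\tilde N_z=\max\{N_w:|w-(-s,y)|_\infty\le5\}$ and $K_z=C\tilde N_z^C$ with $C$ large. For $(t,x)\in z+[-1,1]^{1+d}$ and $|x-x'|\le1$, the following holds with $K=K_z$:
\begin{equation}\label{eq:K}
|c(t,x)|\le K,\qquad
|a(t,x)-a(t,x')|+\frac{|G(t,x,p)-G(t,x',p)|}{1+|p|^m}\le K|x-x'|^\beta .
\end{equation}
Here we used that $|\nabla_pH|\le C(1+|p|^{m-1})$ by convexity. By Borel--Cantelli, almost surely
\begin{equation}\label{eq:subpoly}
\max_{|z|\le L}K_z=L^{o(1)}\qquad\text{as }L\to\infty .
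\end{equation}

\begin{proposition}\label{prop:equiv}
\begin{enumerate}
\item If a test function $\varphi$ has a local maximum at $z_0$, then $\cG\varphi(z_0)\le0$. Hence $\cG\varphi$ is determined by $\varphi$, and a test function that satisfies \eqref{eq:hjb} pointwise is a viscosity solution.
\item The function $h$ is a subsolution (supersolution) of \eqref{eq:hjb} if and only if $u$ is a supersolution (subsolution) of \eqref{eq:u} in the usual viscosity sense.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Subtracting $|t-t_0|^2+|\Phi-\Phi(z_0)|^4$ makes the maximum strict, and by \eqref{eq:chain} it does not change $\cG\varphi(z_0)$. The approximations $\varphi_n$ then have local maxima at points $z_n\to z_0$, and $\cG_n\varphi_n(z_n)\le0$.

(2) If $\psi\in C^{1,2}$, then $\varphi=-\psi(-t,\Phi)$ is a test function, and $\cG\varphi=\cA\psi$ at corresponding points. This gives the ``only if'' part.

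Conversely, let $\varphi$ be any test function. Let $\psi$ be its transform, and let $f$ be $\cG\varphi$ in the new variables. By (1), $\psi$ is a viscosity solution of $\cA\psi=f$. On a small cylinder choose smooth $f_k\to f$ uniformly, and let $\psi_k$ be the classical solution of $\cA\psi_k=f_k$ that equals $\psi$ on the parabolic boundary. By comparison, $\psi_k\to\psi$ uniformly. Interior $W^{2,1}_q$ estimates for $\psi_k-\psi_l$ give $\nabla\psi_k\to\nabla\psi$ locally uniformly. Now make a given extremum of $u-\psi$ strict, test $u$ with $\psi_k$, and let $k\to\infty$.
\end{proof}

The same proof applies to the transform used in \cite[Theorem 5.2]{BPSV}, so solutions in the sense of that paper are solutions in ours.

The martingale problem for $a(-t,\cdot):\nabla^2+c(-t,\cdot)\cdot\nabla$ is well posed \cite{SV}, and its solution $Y$ does not explode, by \eqref{eq:subpoly}. The \emph{diffusion with drift $b$} is $X_t=\Phi(t,\cdot)^{-1}(Y_t)$. Testing with $\psi(t,\Phi)$ shows that every limit in law of the diffusions with drifts $b_n$ equals $X$. Thus $X$ is the process of \cite{Brox,DD,CC} whenever those constructions apply.

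From now on, subsolutions and supersolutions refer to \eqref{eq:u}.

\section{An approximate minimum principle}\label{sec:min}

Let $Q=(0,T)\times B_R$ and $Q^+=[0,T]\times\bar B_{R+1}$, and let $\partial_pQ$ be the parabolic boundary of $Q$. Assume that \eqref{eq:K} holds on $Q^+$ with some $K\ge1$. We consider subsolutions and supersolutions that are semicontinuous on $Q^+$ and bounded there in absolute value by $S\ge1$. The parameters $r,\mu\in(0,1)$ will satisfy
\begin{equation}\label{eq:small}
K^2r^\beta\le c_0\mu .
\end{equation}
In the first two subsections, the constants $c_0,c_1,\gamma,C,C_1$ depend only on $d,m,\beta,\Lambda$.

\subsection{Lipschitz regularization}

We regularize by a sup-convolution with a concave modulus. The argument combines the method of Ishii and Lions \cite{IL}, as used in \cite{PP,BPSV}, with the reflection coupling of \cite{LR} and the usual convexity trick \cite{DL}. It gives a nearby Lipschitz subsolution, with no restriction on $m$, and makes no claim about the regularity of $u$ itself.

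Let $\omega(s)=s-\frac14s^{1+\beta}$ on $[0,1]$, extended affinely as a $C^1$ function. Then $\frac12\le\omega'\le1$. With $k=4S/r$, define on $\bar Q$
\[
\tilde u(t,x)=\max_{y\in\bar B_{R+1}}\bigl\{(1-\mu)u(t,y)-k\omega(|x-y|)\bigr\},\qquad
\tilde v(t,x)=\min_{y\in\bar B_{R+1}}\bigl\{v(t,y)+k\omega(|x-y|)\bigr\}.
\]
These functions are $k$-Lipschitz in $x$ and inherit the semicontinuity of $u$ and $v$. Every optimal $y$ satisfies $|x-y|\le r$.

\begin{lemma}\label{lem:reg}
There are $c_0,\gamma,C_1>0$ such that, if \eqref{eq:small} holds, $u$ is a subsolution and $v$ is a supersolution, then in the viscosity sense in $Q$
\[
\cA\tilde u+G(\cdot,\nabla\tilde u)+2\gamma\mu|\nabla\tilde u|^m\le C_1\mu,\qquad
\cA\tilde v+G(\cdot,\nabla\tilde v)+\gamma\mu|\nabla\tilde v|^m\ge-C_1\mu .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: the gain from convexity.} Let $q$ be a subgradient of $G$ at $p$. For $\eta\in(0,1)$, convexity and \eqref{eq:growth} give
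\[
q\cdot p-G(p)\ge\eta\,q\cdot p-G(\eta p)\ge\eta\bigl(G(p)-G(0)\bigr)-G(\eta p)\ge(\eta/\Lambda-\Lambda\eta^m)|p|^m-3\Lambda .
\]
Fix $\eta$ so small that $3\gamma:=\eta/\Lambda-\Lambda\eta^m>0$. Then
\begin{equation}\label{eq:gain}
(1-\mu)G\Bigl(\frac p{1-\mu}\Bigr)\ge G(p)+\mu\bigl(q\cdot p-G(p)\bigr)\ge G(p)+3\gamma\mu|p|^m-3\Lambda\mu .
\end{equation}

\textbf{Step 2: moving the test function.} Let a smooth $\varphi$ touch $\tilde u$ from above at $(t_0,x_0)\in Q$. Put $p=\nabla\varphi(t_0,x_0)$, and let $y_0$ be a maximizer in the definition of $\tilde u(t_0,x_0)$. We claim that some smooth $\psi$ touches $(1-\mu)u$ from above at $(t_0,y_0)$ and satisfies
\begin{equation}\label{eq:move}
\nabla\psi(t_0,y_0)=p,\qquad\cA\psi(t_0,y_0)\ge\cA\varphi(t_0,x_0).
\end{equation}
If $y_0=x_0$, take $\psi=\varphi$. Otherwise let $s=|x_0-y_0|\le r$ and $e=(x_0-y_0)/s$. Since $\varphi(t_0,x)+k\omega(|x-y_0|)$ is minimal at $x_0$, we have $p=-k\omega'(s)e$. Let $\sigma_x,\sigma_y$ be the square roots of $a(t_0,x_0)$ and $a(t_0,y_0)$, so that $|\sigma_x-\sigma_y|\le CKs^\beta$. Define
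\[
\xi=\frac{\sigma_x^{-1}e}{|\sigma_x^{-1}e|},\qquad
E=\sigma_x(I-2\xi\otimes\xi)\sigma_y^{-1},\qquad x(y)=x_0+E(y-y_0),
\]
\[
\psi(t,y)=\varphi(t,x(y))+k\omega(|x(y)-y|).
\]
By the definition of $\tilde u$, $\psi$ touches $(1-\mu)u$ from above at $(t_0,y_0)$. Its gradient there is $E^Tp-(E-I)^Tp=p$. Since $I-2\xi\otimes\xi$ is orthogonal,
\[
(a:\nabla^2\psi)(t_0,y_0)=(a:\nabla^2\varphi)(t_0,x_0)
+k\Bigl(\omega''(s)|\Sigma^Te|^2+\frac{\omega'(s)}s|(I-e\otimes e)\Sigma|^2\Bigr),
\]
where the last norm is the Frobenius norm and
\[
\Sigma=(E-I)\sigma_y=\sigma_x-\sigma_y-\frac{2\,e\otimes\xi}{|\sigma_x^{-1}e|}.
\]
We have $|(I-e\otimes e)\Sigma|\le CKs^\beta$, and $|\Sigma^Te|\ge2/\sqrt8-CKs^\beta\ge1/2$ if $c_0$ is small. Including the first order terms, we get
\[
\cA\psi(t_0,y_0)-\cA\varphi(t_0,x_0)\ge ks^{\beta-1}\bigl(c_1-CK^2s^\beta-2Ks^{1-\beta}\bigr).
\]
As $\beta\le1/2$, the right side is nonnegative for small $c_0$. This proves \eqref{eq:move}.

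\textbf{Step 3.} The subsolution inequality at $(t_0,y_0)$, together with \eqref{eq:gain} and \eqref{eq:move}, gives
\[
\cA\varphi(t_0,x_0)+G(t_0,y_0,p)+3\gamma\mu|p|^m\le3\Lambda\mu .
\]
If $c_0\le\gamma$, replacing $y_0$ by $x_0$ in $G$ costs at most $\gamma\mu(1+|p|^m)$. This proves the first inequality.

For $\tilde v$ use $\psi=\varphi(t,x(y))-k\omega(|x(y)-y|)$. This function touches $v$ from below and satisfies \eqref{eq:move} with the inequality reversed. The only error is then the one from replacing $y_0$ by $x_0$ in $G$.
\end{proof}

\subsection{The minimum principle}

\begin{theorem}\label{thm:min}
Let $u_1,\dots,u_n$ be subsolutions, let $v$ be a supersolution, and let \eqref{eq:small} hold. Suppose that
\begin{equation}\label{eq:bdry}
\min_i\max_{\bar B_r(x)}u_i(t,\cdot)\le\min_{\bar B_r(x)}v(t,\cdot)\qquad\text{for all }(t,x)\in\partial_pQ .
\end{equation}
Then, for all $(t,x)\in Q$,
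\[
\min_i\max_{\bar B_{\mu r}(x)}u_i(t,\cdot)\le v(t,x)+C\mu(S+T)+\frac C\mu\Bigl(\frac Sr\Bigr)^{(2-m)_+}\log n .
\]
\end{theorem}

The last term is sublinear in $S$ precisely because $m>1$.

\begin{proof}
Let $F=G+\gamma\mu|p|^m$ and $\theta=\frac12\gamma\mu k^{-(2-m)_+}$. Then $\theta\,ap\cdot p\le\gamma\mu(1+|p|^m)$ for $|p|\le k$. Put $\hat u_i=\tilde u_i-(C_1+\gamma)\mu t$ and $\hat v=\tilde v+C_1\mu t$. A smooth function touching one of these has gradient at most $k$ at the contact point. Hence Lemma~\ref{lem:reg} gives
\begin{equation}\label{eq:hat}
\cA\hat u_i+\theta\,a\nabla\hat u_i\cdot\nabla\hat u_i+F(\cdot,\nabla\hat u_i)\le0,\qquad
\cA\hat v+F(\cdot,\nabla\hat v)\ge0 .
\end{equation}
Let $k'$ be a common Lipschitz constant of the functions $F(t,x,\cdot)$ on $\bar B_k$, and define
\[
\mathcal F(t,x,U,P)=\min_{|q|\le k}\bigl\{\theta UF(t,x,q)+k'|P+\theta Uq|\bigr\}.
\]
This function is globally Lipschitz in $(U,P)$ and locally H\"older in $(t,x)$. For $U>0$ it equals $\theta UF_0(-P/(\theta U))$, where $F_0(p)=\min_{|q|\le k}\{F(q)+k'|p-q|\}$ is convex and agrees with $F$ on $\bar B_k$. Thus $\mathcal F$ is convex and positively homogeneous on $\{U>0\}$, and therefore subadditive there.

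For smooth $\varphi$ we have $\cA e^{-\theta\varphi}=-\theta e^{-\theta\varphi}(\cA\varphi+\theta a\nabla\varphi\cdot\nabla\varphi)$. By \eqref{eq:hat}, the functions $U_i=e^{-\theta\hat u_i}$ are viscosity supersolutions, and $V=e^{-\theta(\hat v+\mu S)}$ is a viscosity subsolution, of
\begin{equation}\label{eq:sublin}
\cA w=\mathcal F(t,x,w,\nabla w).
\end{equation}
By \eqref{eq:bdry}, $\min_i\hat u_i\le\hat v+\mu S$ on $\partial_pQ$, so $V\le\sum_iU_i$ there.

Fix $\delta\in(0,1)$. By semicontinuity and compactness there are smooth positive functions $f_i$ with $f_i\le U_i$ and $\sum_if_i\ge(1-\delta)V$ on $\partial_pQ$. Since $\mathcal F$ is Lipschitz, \eqref{eq:sublin} has a solution $w_i\in C(\bar Q)\cap C^{1,2}(Q)$ with boundary values $f_i$. This follows from a contraction argument in $W^{2,1}_q$ and interior Schauder estimates \cite[Chapter IV]{LSU}.

We now use comparison for \eqref{eq:sublin} three times, and in each case one of the two functions is classical. First, $w_i>0$, by comparison with a small multiple of $e^{-At}$ for large $A$. Second, $w_i\le U_i$. Third, $\sum_iw_i$ is a classical supersolution by subadditivity, so $(1-\delta)V\le\sum_iw_i$. Letting $\delta\to0$, we obtain $V\le n\max_iU_i$ in $Q$, that is,
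\[
\min_i\hat u_i\le\hat v+\mu S+\theta^{-1}\log n .
\]
To finish, note that $\tilde v\le v$, and that $\tilde u_i(t,x)\ge\max_{\bar B_{\mu r}(x)}u_i(t,\cdot)-\mu S-k\mu r$ with $kr=4S$.
\end{proof}

\subsection{Well-posedness}

\begin{proposition}\label{prop:wp}
Let \eqref{eq:subpoly} hold. If $u$ is a subsolution and $v$ a supersolution on $[s,\infty)\times\R^d$, both of linear growth, and $u(s,\cdot)\le v(s,\cdot)$, then $u\le v$. Every continuous initial datum of linear growth has a solution of linear growth.
\end{proposition}

\begin{proof}
Take $s=0$ and work on $[0,T]$, where $|c|\le C\langle x\rangle$. Choose $q\in(1,2)$ with $(q-1)m<q$. If $A$ is large and then $A'$ is large, the function $w=-e^{At}\langle x\rangle^q-A'(1+t)$ is a classical subsolution with $w(0,\cdot)<v(0,\cdot)$. By convexity, $u_\delta=(1-\delta)u+\delta w$ is a subsolution. For large $R$ we have $u_\delta<v$ on $\partial_pQ$. By semicontinuity, \eqref{eq:bdry} holds with $n=1$ for all small $r$. Theorem~\ref{thm:min} gives $u_\delta\le v+C\mu(S+T)$ in $Q$ for every $\mu$. Let $\mu\to0$, then $R\to\infty$, then $\delta\to0$.

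Let $g_1$ be smooth with bounded first and second derivatives. For large $A$ and $A'$, the functions $g_1\pm((e^{At}-1)\langle x\rangle+A't)$ are a supersolution and a subsolution on $[0,T]$. A continuous datum of linear growth is the infimum of such $g_1$ lying above it and the supremum of those lying below it. Existence follows by Perron's method \cite{CIL}.
\end{proof}

Together with Proposition~\ref{prop:equiv}, this proves Theorem~\ref{thm:wp}. Comparison with functions of time alone gives $|h|\le\|g\|_\infty+\Lambda(T-t)$, so bounded continuous data give families in the sense of the Introduction. Uniqueness and the stability of viscosity solutions show that solutions depend measurably on the environment.

\section{Homogenization}\label{sec:hom}

\subsection{The effective Lagrangian}

Put $m_0=\min(m,3/2)$ and $\kappa=(2-m_0)/(m_0-1)$. Then $(\kappa+1)m_0=\kappa+2$, and this number is the exponent conjugate to $m_0$. The next lemma bounds the cost of steering the particle into a small ball. The barrier is of the type introduced in \cite{LL}.

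\begin{lemma}\label{lem:steer}
For each $R\ge1$ there is $C_R$ with the following property. Let $u$ be a subsolution on $[s,\infty)\times\R^d$, and let $K\geq1$ bound $|c|$ within distance $C_R$ of $(s,y)$. Then for $0<r\le1$, $0\le t\le R$ and $|x|\le R\sqrt t$,
\[
u(s+t,y+x)\le\max_{\bar B_r(y)}u(s,\cdot)+C_R\bigl(r^{-\kappa}+K^{\kappa+2}\bigr).
\]
\end{lemma}

\begin{proof}
Take $(s,y)=0$. By Young's inequality, $\partial_tu-a:\nabla^2u+\frac1{2\Lambda}|\nabla u|^{m_0}\le CK^{\kappa+2}$. Let $\rho(t)^2=r^2+4R^2t$ and $\xi=x/\rho$, and set $w=A\rho^{-\kappa}(1-|\xi|^2)^{-\kappa}$ for $|\xi|<1$. Since $\dot\rho=2R^2/\rho$,
\[
\partial_tw-a:\nabla^2w+\frac1{2\Lambda}|\nabla w|^{m_0}\ge
\rho^{-\kappa-2}(1-|\xi|^2)^{-\kappa-2}\Bigl(\frac{(2\kappa A|\xi|)^{m_0}}{2\Lambda}-C_RA\Bigr).
\]
For $A=A(R)$ large, the right side is nonnegative when $|\xi|\ge1/2$ and is at least $-C_R\rho^{-\kappa-2}$ otherwise. Hence $w+C_R\int_0^t(\rho^{-\kappa-2}+K^{\kappa+2})$ is a strict classical supersolution, and it blows up as $|\xi|\to1$. It therefore dominates $u-\max_{\bar B_r}u(0,\cdot)$. Finally, $|\xi|\le1/2$ at the points in question, and $\int_0^\infty\rho^{-\kappa-2}\le Cr^{-\kappa}$.
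\end{proof}

As in \cite{AT,JST}, we measure the cost of joining two points by means of subsolutions. Write $u^\sharp(t,x)=\max_{\bar B_1(x)}u(t,\cdot)$. For $z,z'\in\R^{1+d}$ with $s<s'$, let
\[
M(z,z')=\sup\bigl\{u^\sharp(z')-u^\sharp(z):\ u\text{ a subsolution of linear growth on }[s,\infty)\times\R^d\bigr\}.
\]
The definition and the subsolution $-\Lambda t$ give
\begin{equation}\label{eq:subadd}
M(z,z'')\le M(z,z')+M(z',z''),\qquad M(z,z')\ge-\Lambda(s'-s).
\end{equation}
By comparison, it suffices to take the supremum over the solutions with initial data $n\operatorname{dist}(\cdot,B_1(y))$, $n\in\mathbb N$. So $M$ is measurable, and it is stationary. By Lemma~\ref{lem:steer}, $M(z,z')$ has all moments when $s'-s\ge1$. Set $M^\eps(z,z')=\eps M(z/\eps,z'/\eps)$.

\begin{proposition}\label{prop:shape}
There is a deterministic, convex, positively homogeneous function $\ell:(0,\infty)\times\R^d\to\R$ such that, almost surely, $M^\eps(z,z')\to\ell(z'-z)$ locally uniformly on $\{s<s'\}$. Moreover, almost surely, for all $R\ge1$ and $\delta\in(0,1]$,
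\begin{equation}\label{eq:short}
\limsup_{\eps\to0}\ \sup\bigl\{M^\eps(z,z'):|z|\le R,\ \max(\eps,|y'-y|)\le s'-s\le\delta\bigr\}\le C_R\,\delta^{1/(d+2)} .
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: proof of \eqref{eq:short}.} We work in microscopic variables and average over paths, as in \cite{Boivin}. By Lemma~\ref{lem:steer} and \eqref{eq:subpoly}, a bounded step of duration at least one costs $o(1/\eps)$. We may therefore assume that $z,z'$ are lattice points with $n=s'-s\le\delta/\eps$ and $|y'-y|\le C_dn$.

Let $\xi$ be uniform on $[0,1]^d$, put $\bar\jmath=\min(j,n-j)$, and consider the path
\[
z_j=\bigl(s+j,\ \lfloor y+\tfrac jn(y'-y)+\bar\jmath\,\xi\rfloor\bigr),\qquad0\le j\le n .
\]
Its steps are bounded, so $M(z_j,z_{j+1})\le\Xi_{z_j}$ for a stationary field $\Xi\ge0$ with all moments. For $0<j<n$, the point $z_j$ takes each value with probability at most $\bar\jmath^{\,-d}$. Average over $\xi$ and apply H\"older's inequality with exponent $q=d+2$, first in $\xi$ and then in $j$:
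\[
M(z,z')\le\Xi_z+\Bigl(\sum_{0<j<n}\bar\jmath^{\,-d/(d+1)}\Bigr)^{1-1/q}\Bigl(\sum_{|w|\le C_R/\eps}\Xi_w^q\Bigr)^{1/q}.
\]
The first factor is at most $Cn^{1/q}$. By the multiparameter ergodic theorem, the second is eventually at most $C_R\eps^{-(d+1)/q}$. This proves \eqref{eq:short}.

\textbf{Step 2: radial limits.} Let $e\in\Z^{1+d}$ have positive time coordinate. By Kingman's theorem, $M(0,ne)/n$ converges almost surely and in $L^1$ to a limit $\ell(e,\omega)$, which is invariant under the shift by $e$. Given a lattice point $z$, choose $k$ such that $ke\pm z$ have positive time coordinates. Then
\[
M(0,(n+2k)e)\le M(0,z+ke)+M(z+ke,z+(n+k)e)+M(z+(n+k)e,(n+2k)e).
\]
The last terms form a stationary integrable sequence, so they are $o(n)$. Hence $\ell(e,\cdot)$ does not decrease under the shift by $z$. As $z$ is arbitrary, $\ell(e)$ is deterministic.

By \eqref{eq:subadd} and stationarity, $\ell$ is homogeneous and subadditive. Its homogeneous extension to rational points is convex and locally bounded. It therefore extends to a continuous convex function on $(0,\infty)\times\R^d$.

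\textbf{Step 3: moving endpoints.} Fix $e$ as above and $\eta>0$. Call a lattice point $w$ \emph{good} if $|M(w,w+ne)-n\ell(e)|\le\eta n$ for all $n\ge n_0$, where $n_0$ is so large that this event has positive probability. By the ergodic theorem, almost surely every point of $\R^{1+d}$ is a limit of points $\eps w_\eps$ with $w_\eps$ good. We work on the event where this holds for all $e$ and all rational $\eta$.

Let $z_\eps\to z$ and $z'_\eps\to z'$ with $s<s'$. Let $e_0=(1,0)$ and let $\delta>0$ be small. Choose $e$ and $\rho>0$ with $|\rho e-(z'-z-2\delta e_0)|<\delta/2$. Take good points with $\eps w_\eps\to z+\delta e_0$, and put $w_\eps'=w_\eps+\lfloor\rho/\eps\rfloor e$. Apply \eqref{eq:subadd} along $z_\eps,\eps w_\eps,\eps w'_\eps,z'_\eps$, and \eqref{eq:short} to the first and last pieces. This gives
\[
\limsup_{\eps\to0}M^\eps(z_\eps,z'_\eps)\le\ell(\rho e)+\eta\rho+C\delta^{1/(d+2)} .
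\]
Letting $\eta\to0$ and then $\delta\to0$ gives the upper bound $\ell(z'-z)$. For the lower bound, replace $e_0$ by $-e_0$ and apply \eqref{eq:subadd} along $\eps w_\eps,z_\eps,z'_\eps,\eps w'_\eps$.
\end{proof}

We define $\bar L(v)=\ell(1,-v)$ and $\bar H(p)=\sup_v\{p\cdot v-\bar L(v)\}$. Then $\bar H$ is finite if and only if $\bar L$ is superlinear.

\subsection{Convergence}

\begin{proof}[Proof of Theorem~\ref{thm:hom}, parts (1) and (2)]
We work on the event where \eqref{eq:subpoly} and the conclusions of Proposition~\ref{prop:shape} hold. These statements are locally uniform in macroscopic space-time, so we may write the proof for $T=0$.

Let $u_\eps$ be the transform of $h_\eps$, and let $u^\eps(t,x)=\eps u_\eps(t/\eps,x/\eps)$. Since $|\Phi-x|\le1/2$, we have $u^\eps(t,x)=-h^\eps(-t,x')$ for some $x'$ with $|x'-x|\le\eps$. In particular $u^\eps(0,\cdot)\to g_0:=-g$ locally uniformly. For part (1) we must show that $u^\eps(t_\eps,x_\eps)\to\bar u(t,x)$ whenever $(t_\eps,x_\eps)\to(t,x)$ with $t_\eps>0$, where
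\[
\bar u(t,x)=\inf_y\{g_0(y)+\ell(t,x-y)\},\qquad\bar u(0,\cdot)=g_0 .
\]
When $\bar L$ is superlinear, $\bar u$ is continuous on $[0,\infty)\times\R^d$.

\textbf{Step 1: upper bound.} By the definition of $M$, for every $y$,
\[
u^\eps(t_\eps,x_\eps)\le\max_{\bar B_\eps(y)}u^\eps(0,\cdot)+M^\eps\bigl((0,y),(t_\eps,x_\eps)\bigr).
\]
For $t>0$, Proposition~\ref{prop:shape} gives $\limsup u^\eps(t_\eps,x_\eps)\le\bar u(t,x)$. For $t=0$, take $y=x_\eps$ and use \eqref{eq:short} if $t_\eps\ge\eps$, and use Lemma~\ref{lem:steer} directly if $t_\eps<\eps$.

This step does not use superlinearity, and it implies part (2). Indeed, if $\bar L$ is not superlinear, convexity gives a unit vector $e$ and a constant $A$ with $\bar L(\rho e)\le\bar L(0)+A\rho$ for all $\rho\ge0$. Choose $g$ with $g(e)=g(0)+A+1$. Then $\liminf h^\eps(-t,\cdot)\ge g(0)+1-t\bar L(0)$ along points tending to $0$, for every $t>0$. This is incompatible with a continuous limit that equals $g$ at time zero.

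\textbf{Step 2: choice of vertices.} Assume now that $\bar L$ is superlinear. Let $T_1=t+1$, and let $|u^\eps(\tau,y)|\le A(1+|y|)$ for $\tau\le T_1$. Fix $\delta\in(0,1)$ and a large $R>|x|$. We choose finitely many pairs $(y_i,c_i)$ of two kinds:
\[
\begin{array}{lll}
\text{interior:}& |y_i|\le R,& c_i=g_0(y_i)-\ell(\delta,0)-\delta;\\[2pt]
\text{lateral:}& |y_i|=R,& c_i=-A(2+R)-(T_1+1)|\ell(1,0)|-1 .
\end{array}
\]
Set $\Psi(\tau,y)=\min_i\{c_i+\ell(\tau+\delta,y-y_i)\}$. If the interior points are dense enough in $\bar B_R$ and the lateral points are dense enough in $\partial B_R$, then
\begin{equation}\label{eq:Psi}
\Psi(0,\cdot)\le g_0-\delta/2\ \text{ on }\bar B_R,\qquad
\Psi\le-A(2+R)-1/2\ \text{ on }[0,T_1]\times\partial B_R .
\end{equation}
By superlinearity, the lateral terms at $(t,x)$ tend to $+\infty$ as $R\to\infty$. We fix $R$ so large that
\begin{equation}\label{eq:Psi2}
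\Psi(t,x)\ge\bar u(t+\delta,x)-\ell(\delta,0)-\delta .
\end{equation}

\textbf{Step 3: lower bound.} Let $z_i=(-\delta,y_i)/\eps$ and $z_*=(t_\eps/\eps+1,x_\eps/\eps)$. Choose subsolutions $u_i$ of linear growth on $[-\delta/\eps,\infty)\times\R^d$ with
\[
u_i^\sharp(z_i)=c_i/\eps,\qquad u_i^\sharp(z_*)\ge c_i/\eps+M(z_i,z_*)-1 .
\]
These properties persist if we replace $u_i$ by its maximum with the subsolution $c_i/\eps-\Lambda(\tau+\delta/\eps)$, where $\tau$ is the time variable, and we do so. By the definition of $M$, we also have $u_i^\sharp\le c_i/\eps+M(z_i,\cdot)$.

Apply Theorem~\ref{thm:min} on $Q=(0,T_1/\eps)\times B_{R/\eps}$ with $v=u_\eps$, a fixed $\mu\in(0,1)$, and $r=\eps^\eta$. Here $\eta>0$ is chosen such that
\[
(1+\eta)(2-m)_+<1,\qquad\eta\kappa<1 .
\]
Its hypotheses hold for small $\eps$. Indeed, by Proposition~\ref{prop:shape} we may take $S=C/\eps$. Condition \eqref{eq:small} follows from \eqref{eq:subpoly}, and \eqref{eq:bdry} follows from \eqref{eq:Psi} and Proposition~\ref{prop:shape}. The number of vertices does not depend on $\eps$. We obtain an index $i$ with
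\[
\max_{\bar B_{\mu r}(x_\eps/\eps)}u_i(t_\eps/\eps,\cdot)\le u_\eps(t_\eps/\eps,x_\eps/\eps)+C\mu/\eps+o(1/\eps),
\]
where $C$ does not depend on $\mu$. By Lemma~\ref{lem:steer}, $u_i^\sharp(z_*)$ exceeds the left side by at most $C(\mu r)^{-\kappa}+\eps^{-o(1)}=o(1/\eps)$. Multiplying by $\eps$ gives
\[
\Psi(t,x)\le\liminf_{\eps\to0}u^\eps(t_\eps,x_\eps)+C\mu .
\]
Let $\mu\to0$, use \eqref{eq:Psi2}, and let $\delta\to0$.
\end{proof}

\section{Finite speed of propagation}\label{sec:speed}

We now add Assumption D. It passes from $N$ to $\tilde N$ after enlarging the constants. We will construct subsolutions of arbitrarily large slope that are flat wherever the drift is large.

A site $z\in\Z^{1+d}$ is \emph{$A$-bad} if $\tilde N_z>A$. A \emph{path} is a sequence of sites in which consecutive sites are at $|\cdot|_\infty$-distance one. A step is \emph{free} if its endpoints are both $A$-bad and have the same time coordinate. The \emph{$A$-weight} of a path is the number of its steps that are not free. Let $D_A(z)$ be the least $A$-weight of a path from $0$ to $z$.

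The following lemma is proved by renormalization; see \cite{AP} for first passage percolation under decoupling in all directions, and \cite{ABHS} for lateral decoupling of dynamic environments. Lateral decoupling suffices here because a path of small weight is nearly horizontal.

\begin{lemma}\label{lem:fpp}
There are $A,w>0$ and integers $L_j\to\infty$ such that, with probability tending to one, $D_A(z)\ge wL_j$ for all $z$ with $|z|_\infty\ge L_j$.
\end{lemma}

\begin{proof}
Distances are measured in $|\cdot|_\infty$. Let $w_0=1/(4\Gamma_0)$, let $L_0$ and $A_0$ be large, and define
\[
k_j=\lfloor L_j^{1/2}\rfloor,\quad L_{j+1}=k_jL_j,\quad w_{j+1}=w_j(1-k_j^{-1/2}),\quad A_{j+1}=A_j+2L_j^{-\sigma_0}.
\]
Then $w=\lim w_j>0$ and $A=\lim A_j<\infty$. Call a box of side $L_j$ \emph{fast at level $A'$} if some path that starts in it, stopped when it first reaches distance $L_j$ from its start, has $A'$-weight less than $w_jL_j$. This event is increasing in $\tilde N$ and depends only on the concentric box of side $3L_j$. Let $p_j$ be the probability that $[0,L_j)^{1+d}$ is fast at level $A_j$. It suffices to show that $p_j\to0$.

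Write $L=L_j$ and $k=k_j$. Take a path that realizes the event defining $p_{j+1}$. For $0\le i\le k$, let $z_i$ be its first site at distance $iL$ from the start. Call the piece from $z_i$ to $z_{i+1}$ \emph{light} if its $A_{j+1}$-weight is less than $w_jL$. The total weight is less than $w_jL(k-k^{1/2})$, so more than $k^{1/2}$ pieces are light.

Let $i$ and $i+n$ be the indices of the first and last light pieces, so that $n\ge k^{1/2}-1$. The pieces outside this range are not light. Hence the pieces $i,\dots,i+n$ have total weight less than $w_jL(n+1)\le2w_0nL$. It follows that the time coordinates of $z_i$ and $z_{i+n}$ differ by at most $2w_0nL$. Their distance is at least $nL$, so their spatial distance is at least $nL$.

Consider the two boxes of the grid $L\Z^{1+d}$ that contain $z_i$ and $z_{i+n}$. Both are fast at level $A_{j+1}$. Their enlargements of side $3L$ lie over a time interval $I$ of length $L'=2w_0nL+4L$. The spatial distance of the enlargements is at least $(n-4)L$, which exceeds $\Gamma_0L'$ if $L_0$ is large.

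Let $q=2d+3$ and fix a pair of boxes with this geometry. Outside an event of probability $CL^{-2q}$, we have $|\tilde N-\tilde N^I|\le L^{-\sigma_0}$ on both enlargements. Off that event, if the two boxes are fast at level $A_{j+1}$, then they are fast at level $A_j+L^{-\sigma_0}$ for the field $\tilde N^I$. These last two events are independent, and each has probability at most $p_j+CL^{-2q}$. There are at most $Ck^{2(d+1)}$ pairs, so
\[
p_{j+1}\le CL_j^{d+1}\bigl(p_j^2+L_j^{-2q}\bigr),
\]
with $C$ independent of $L_0$ and $A_0$. If $p_j\le L_j^{-q}$ and $L_0$ is large, then $p_{j+1}\le2CL_j^{-1/2-3q/2}\le L_{j+1}^{-q}$. To start the induction, choose $A_0$ so large that a box of side $3L_0$ contains an $A_0$-bad site with probability at most $L_0^{-q}$.
\end{proof}

\begin{proof}[Proof that $\bar H$ is finite]
Let $\psi=\sum_zD_A(z)\zeta_z$. The values of $D_A$ at neighbouring sites differ by at most one, so the first and second derivatives of $\psi$ are bounded by a dimensional constant. Consider a unit lattice cube. If all its corners are $A$-bad, then $D_A$ is constant on the corners with a given time coordinate, and $\nabla\psi=0$ on the cube. Otherwise $|c|\le CA^C$ on the cube, by \eqref{eq:K}. Thus $\cA\psi$ is bounded by a deterministic constant.

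Consequently, for every $P>0$ there is a deterministic $C_P$ such that $P\psi-C_Pt$ is a subsolution of linear growth. Hence $M(0,z)\ge PD_A(z)-C_Ps-CP$ at lattice points. Take $z=(\lfloor L_jt\rfloor,\lfloor L_jx\rfloor)$ with $t>0$ and $|x|_\infty=1$. Lemma~\ref{lem:fpp} and Proposition~\ref{prop:shape} give $\ell(t,x)\ge Pw-C_Pt$. By homogeneity, $\bar L(v)\ge Pw|v|_\infty-C_P$ for every $P$, so $\bar L$ is superlinear. This completes the proof of Theorem~\ref{thm:hom}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ldp}]
Let $g\in C_b(\R^d)$, and let $E_{t,x}$ denote the quenched expectation given $X_t=x$. In the variable $\Phi(t,x)$, the function $E_{t,x}[\exp(g(\eps X_{1/\eps})/\eps)]$ is a positive classical solution of the backward equation of $Y$. By Proposition~\ref{prop:equiv}, its logarithm solves \eqref{eq:hjb} with $H=|p|^2/2$. Theorem~\ref{thm:hom} with $T=1$ gives, almost surely and for all $g$,
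\[
\lim_{t\to\infty}\frac1t\log E_{0,0}\bigl[e^{tg(X_t/t)}\bigr]=\sup_v\{g(v)-\bar L(v)\}.
\]
Taking $g=0$ shows that $\inf\bar L=0$, and $\bar L$ has compact level sets. Such a Laplace principle implies the large deviation principle \cite[Theorem 1.2.3]{DE}.
\end{proof}

\begin{remark}\label{rem:shear}
Moments alone do not make $\bar H$ finite. Take $H=|p|^2/2$ and the shear flow $b=(f(x_2),0)$, where $f$ is a smooth stationary Gaussian process of finite range. Assumption Z holds by Proposition~\ref{prop:pot}. For every $A$ there is a unit strip on which $f\ge2A$. The particle reaches this strip and stays there until time $t$ with probability at least $e^{-Ct}$ for large $t$, with $C$ independent of $A$. It then travels at speed at least $A$. This rules out a rate function with compact level sets, so $\bar H$ is not finite, by the preceding proof. The large deviations of this flow occur on the scale $t\sqrt{\log t}$; see \cite{AC}.
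\end{remark}

\section{Examples}\label{sec:ex}

\subsection{Enhanced drifts and fractional potentials}

Part (1) of Theorem~\ref{thm:ex} follows from Proposition~\ref{prop:enh}. In the bounded case take $N_z$ constant, and in the finite range case take $N^I=N$.

For part (2), let $\mathsf h$ be the Hurst index and take $\beta<\mathsf h$. Proposition~\ref{prop:pot} gives Assumption Z with $N_z=1+[V]_{C^\beta(y+[-4,4]^d)}$. For one-dimensional Brownian motion, $N$ has finite range. In all other cases, each entry of $V$ is a multiple of
\[
\int\bigl(|x-w|^{\mathsf h-d/2}-|w|^{\mathsf h-d/2}\bigr)\,\xi(dw)
\]
for a spatial white noise $\xi$. For large $L$, define $N_z^I$ in the same way as $N_z$, but using only the noise in $B_{L/2}(y)$. Near $y$, the discarded part of $V$ is a smooth Gaussian field whose derivatives have variance $O(L^{2\mathsf h-2})$. So every $L^q(\PP)$ norm of $N_z-N_z^I$ is $O(L^{\mathsf h-1})$, and Assumption D holds with $\sigma_0=(1-\mathsf h)/2$.

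\subsection{The stochastic Burgers field}

We recall the construction in \cite{BG}. The pair $(U,\xi)$ is stationary on $\R^2$. For each $s$, $U(s,\cdot)$ is a spatial white noise independent of $\xi|_{t>s}$. For $t\ge s$ we have $U=\partial_x\log Z$, where
\[
\partial_tZ=\tfrac12\partial_x^2Z+Z\xi,\qquad Z(s,x)=\exp\Bigl(\int_0^xU(s,y)\,dy\Bigr).
\]
On each half-plane $\{t\ge s\}$ the pair is a factor of white noise, so it is ergodic under spatial shifts. The fields $U(t,x)$ and $-U(-t,x)$ have the same law. Indeed, by \cite{BG}, $U$ is the scaling limit of the stationary weakly asymmetric exclusion process of density $1/2$, whose time reversal is its particle-hole conjugate.

It therefore suffices to treat $b(t,x)=\nu U(-t,x)$. We work in the time variable of $U$, in which $J$ is the forward Duhamel operator. The approximations $b_n$ come from spatial convolution with $\varrho_n=n\varrho(n\,\cdot)$, where the Fourier transform of $\varrho$ is even, smooth, compactly supported and equal to one at zero. We use three known facts, with $Z$ started at time $0$ and $\|\cdot\|_q$ the norm of $L^q(\PP)$.

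\begin{enumerate}
\item[(F1)] On bounded time intervals, $\|Z(t,x)\|_q\le Ce^{C|x|}$ and
\[
\|Z(t,x)-Z(s,y)\|_q\le C(|t-s|^{1/4}+|x-y|^{1/2})e^{C(|x|+|y|)}.
\]
These are the standard moment bounds for the mild solution; see \cite{BG}.
\item[(F2)] The Green's function $\mathcal Z(t,x|s,y)$ of the equation for $Z$ satisfies the Chapman--Kolmogorov identity and is independent over disjoint time intervals. Its negative moments are bounded for $1\le t-s\le2$ and bounded $|x-y|$ \cite{MF,AJRS}.
\item[(F3)] If $X$ is the stationary mean-zero solution of $\partial_tX=\frac12\partial_x^2X+\partial_x\xi$ on a torus, then for $\alpha>1/2$ the lifts of $\varrho_n*X$ converge in $L^q(\PP;\mathcal X^\alpha)$ for every $q$ \cite[Section 9]{GP}.
\end{enumerate}

Write $Z(t,x)$ by Chapman--Kolmogorov with $\lfloor t\rfloor$ equal time steps, restrict all integrations to $[0,1]$, and apply Jensen's inequality. By (F2), this gives
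\begin{equation}\label{eq:neg}
\|1/Z(t,x)\|_q\le e^{C_qt},\qquad t\ge1,\ |x|\le5 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:ex}(3)]
For $z=(s,y)$, let $\xi^z$ be the $20$-periodic extension of the restriction of $\xi$ to $|x-y|<10$. Let $X^z$ solve $\partial_tX^z=\frac12\partial_x^2X^z+\partial_x\xi^z$ with $X^z(s-3)=0$. On $[s-2,s+2]$ it differs from the stationary solution by a smooth Gaussian field. By (F3), the lifts of $\varrho_n*X^z$ converge to some $\mathbb X^z$ with all moments. After passing to a deterministic subsequence, the convergence is almost sure for all $z$.

Let $\vartheta$ be smooth, equal to one on $[-2,2]$ and supported in $(-3,3)$. Put
\[
R^z=\vartheta(\cdot-y)(U-X^z),\qquad
N_z=1+\|\mathbb X^z\|_{\mathcal X^\alpha}+\|R^z\|_{C_{[s-2,s+2]}\cC^{-1/3}} .
\]

\textbf{Step 1: moments of the remainder.} We linearize $Z$ locally, as in \cite{FKM}. By stationarity take $z=(3,0)$. Let $Y$ solve $\partial_tY=\frac12\partial_x^2Y+\xi$ with $Y(0)=0$, and let $p_t$ be the heat kernel. Fix $t\in[1,5]$, $|x|\le4$ and $\delta\in(0,1/2]$. Write $\nabla_\delta f=f(t,x+\delta)-f(t,x)$ and $k_\tau(w)=p_\tau(x+\delta-w)-p_\tau(x-w)$. Then
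\[
\int k_\tau^2\,dw\lesssim\min(\tau^{-1/2},\delta^2\tau^{-3/2}).
\]
Insert the mild formulations into $\nabla_\delta Z-Z(t-\delta,x)\nabla_\delta Y$, and use the Burkholder--Davis--Gundy inequality and (F1). The initial datum contributes $O(\delta)$ in $L^q$. The stochastic integrals over $[0,t-\delta]$ contribute $(\int_\delta^\infty\delta^2\tau^{-3/2}d\tau)^{1/2}\lesssim\delta^{3/4}$. Those over $[t-\delta,t]$ combine into a single adapted integral, whose squared norm is at most a constant times
\[
\int_0^\delta\!\!\int k_\tau(w)^2\bigl(\delta^{1/2}+|w-x|\bigr)e^{C|w|}\,dw\,d\tau\lesssim\delta^{3/2}.
\]
Replacing $Z(t-\delta,x)$ by $Z(t,x)$ costs another $O(\delta^{3/4})$. By Taylor's formula and \eqref{eq:neg}, $\nabla_\delta\log Z-\nabla_\delta Z/Z=O(\delta)$ in $L^q$. Therefore
\[
\|\nabla_\delta(\log Z-Y)\|_q\lesssim\delta^{3/4}.
\]
The time increments of $\log Z-Y$ are $O(|t-t'|^{1/4})$ in $L^q$. By interpolation, the mixed increments are $O(\delta^{0.72}|t-t'|^{0.01})$. Kolmogorov's criterion shows that the $C_tC_x^{0.7}$ norm of $\log Z-Y$ on $[1,5]\times[-4,4]$ has all moments. Finally, $\partial_xY-X^z$ is Gaussian and solves the homogeneous heat equation for $|x|<10$, so it is smooth there. Thus $U-X^z$ has all moments in $C_t\cC^{-0.3}$ near the cell, and $N_z$ has all moments.

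\textbf{Step 2: Assumption Z.} Take
\[
b_n^z=\nu\bigl(\varrho_n*X^z+\vartheta(\cdot-y)\,\varrho_n*(U-X^z)\bigr).
\]
The second summand converges to $R^z$ in $C_t\cC^{-1/3}$. Since $(1-\alpha)-1/3>0$, all resonant products that involve it are continuous operations. Hence $b$ is locally enhanced, with local norms at most $CN_z^2$, and Proposition~\ref{prop:enh} applies.

\textbf{Step 3: Assumption D.} By stationarity take $I=[3,L+3]$, and let $D=\Gamma_0L/2$ with $\Gamma_0\ge20$. Let $N_z^I$ be the conditional expectation of $N_z$ given the restrictions of $U(0,\cdot)$ and $\xi|_{t>0}$ to $|x-y|\le D$. These variables have the required independence.

Take $y=0$. Let $Z'$, $U'$ and $N_z'$ be obtained by resampling both white noises on $|x|>D$. This does not change $X^z$. With $F=\log Z-\log Z'$ and $\mathcal B=[s-2,s+2]\times[-4,4]$, we get
\begin{equation}\label{eq:resample}
\E|N_z-N_z^I|\le\E|N_z-N_z'|\lesssim\E\|F\|_{C_tC_x^{2/3}(\mathcal B)} .
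\end{equation}
We have $p_t^2=(4\pi t)^{-1/2}p_{t/2}$ and $p_t*\cosh(a\,\cdot)=e^{a^2t/2}\cosh(a\,\cdot)$. It\^o's isometry and Gronwall's lemma therefore give $\E Z(t,x)^2\le Ce^{Ct}\cosh2x$. For $|x|>D$ this is at most $Ce^{Ct-D}\cosh3x$. The function $f=\E|Z-Z'|^2$ vanishes for $t=0$, $|x|\le D$, and satisfies
\[
f(t)\le p_t*f(0)+\int_0^tp_{t-\tau}^2*\bigl(f(\tau)+2\,\mathbf 1_{|\cdot|>D}\,\E Z(\tau)^2\bigr)\,d\tau .
\]
Another application of Gronwall's lemma gives $f(t,x)\le Ce^{Ct-D}\cosh3x$. Together with \eqref{eq:neg}, this yields $\E\|F\|_{L^1(\mathcal B)}\le Ce^{CL-D/2}\le Ce^{-L}$ if $\Gamma_0$ is large.

By Step 1 and stationarity, the seminorms of $F$ in $C_tC^{0.7}_x(\mathcal B)$ and $C_t^{1/5}C_x(\mathcal B)$ have moments bounded uniformly in $z$ and $L$. By interpolation, the right side of \eqref{eq:resample} is $O(e^{-cL})$ for some $c>0$. Assumption D follows from Markov's inequality, with $\sigma_0=1$.
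\end{proof}

\subsection{The Brox drift}

In this case the derivative of the corrector is a one-dimensional diffusion in the space variable. For quadratic $H$ this is the idea of Kotani's lemma, as used in \cite{Taleb}.

\begin{proof}[Proof of Theorem~\ref{thm:brox}]
By Theorem~\ref{thm:ex}(2), $\bar H$ is finite. Fix $\lambda>0$ and consider the stochastic differential equation
\[
d\phi=2e^{-\phi}\bigl(\lambda-H(e^\phi)\bigr)\,dx+dB .
\]
Its drift is locally Lipschitz and tends to $\mp\infty$ as $\phi\to\pm\infty$. It therefore has a stationary ergodic solution $(\phi(x))_{x\in\R}$, with marginal density proportional to $w_\lambda(e^\phi)$. The process $f=e^\phi$ has mean $p(\lambda)$.

The function $k=e^{-B}f$ is $C^1$, with $k'=2e^{-B}(\lambda-H(f))$. Let $B_n$ be the mollification of $B$, so that $b_n=-\frac12B_n'$, and let $h_n=-\lambda t+\int_0^xe^{B_n}k$. Then, locally uniformly,
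\[
\partial_xh_n\to f,\qquad\cG_nh_n=-\lambda+\tfrac12e^{B_n}k'\to-H(f).
\]
By Proposition~\ref{prop:equiv}(1), $h=-\lambda t+\int_0^xf$ is a viscosity solution. By the ergodic theorem, $\eps h(t/\eps,x/\eps)$ has linear growth uniformly in $\eps$ and converges locally uniformly to $p(\lambda)x-\lambda t$. Theorem~\ref{thm:hom} with $T=0$ identifies the limit as $p(\lambda)x-t\bar H(p(\lambda))$. Hence $\bar H(p(\lambda))=\lambda$.

The function $p$ is continuous, and $p(\lambda)\to\infty$ as $\lambda\to\infty$ because $\bar H$ is finite. Since $H\ge0$, we have $\int w_\lambda f^{-1}df\to\infty$ as $\lambda\to0$, while $\int_\delta^\infty w_\lambda\,df$ stays bounded for each $\delta>0$. So $p(\lambda)\to0$, and $p$ maps onto $(0,\infty)$. Negative slopes are obtained from the reflection $x\mapsto-x$, which replaces $H$ by $H(-\,\cdot)$.

For $H=|p|^m/m$ we may take $w_\lambda(f)=\exp\bigl(-4\lambda/f-\frac{4f^{m-1}}{m(m-1)}\bigr)$. As $\lambda\to0$, the denominator of $p(\lambda)$ is asymptotic to $\log(1/\lambda)$, and the numerator tends to $\Gamma(\frac m{m-1})(m(m-1)/4)^{1/(m-1)}$.
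\end{proof}

For $m=2$ the formula reads $p(\lambda)=\sqrt{2\lambda}\,\mathrm K_1(4\sqrt{2\lambda})/\mathrm K_0(4\sqrt{2\lambda})$, with modified Bessel functions $\mathrm K_0,\mathrm K_1$. This is the case treated in \cite{Taleb}.

\appendix
\section{The linear equation}

We construct the local transforms of Assumption Z. The methods are standard. We include the estimates because we need their polynomial dependence on the drift.

\begin{proposition}\label{prop:enh}
Let $\alpha\in(1/2,2/3)$, and let $N\geq1$ be a stationary field with all moments. If $b$ is locally enhanced with local norms at most $CN_z^C$, then Assumption Z holds for $\beta\le1/6$.
\end{proposition}

\begin{proof}
Take $z=0$ and $I=[-2,2]$. Fix $\iota\in C_b^\infty(\R^d;\R^d)$ with $\iota(x)=x$ on $[-2,2]^d$. For a smooth drift $b$ and $\lambda\ge1$, let $\Phi=\iota+\chi$ solve
\begin{equation}\label{eq:res}
(\partial_t+\tfrac12\Delta+b\cdot\nabla)\Phi=\lambda(\Phi-\iota),\qquad\Phi(2,\cdot)=\iota .
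\end{equation}
Let $N\ge1$ bound the norm of the lift $(b,\mathbb B)$. Write $\|\cdot\|_\sigma$ for the norm of $C_I\cC^\sigma$ and $\hn f=\|f\|_{1/3}+\|f\|_{C_I^{1/6}L^\infty}$. We claim that for every $\delta>0$,
\begin{equation}\label{eq:claim}
\hn\chi+\hn{\nabla\chi}\le\delta\qquad\text{if }\lambda\ge C_\delta N^C .
\end{equation}

Let $J_\lambda f(t)=\int_t^2e^{(s-t)(\Delta/2-\lambda)}f(s)\,ds$, and fix a small $\epsilon>0$. We use the paraproduct estimates and the commutator lemma of \cite{GIP}. We also use the Schauder estimates and the heat commutator estimate (see \cite{CC,ZZZ}), in the following form, uniformly in $\lambda\ge1$:
\begin{gather*}
\|J_\lambda f\|_{\sigma+2-2\theta}\lesssim\lambda^{-\theta}\|f\|_\sigma\quad(0\le\theta\le1),\\
\hn{J_\lambda f}+\hn{\nabla J_\lambda f}\lesssim\lambda^{-(\sigma+2/3)/2}\|f\|_\sigma\quad(-2/3<\sigma\le0),\\
\|\nabla J_\lambda(f\prec b)-f\prec\nabla J_\lambda b\|_{4/3-\alpha-\epsilon}\lesssim\hn f\,\|b\|_{-\alpha}.
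\end{gather*}
Put $A=1+\hn{\nabla\Phi}$ and $R=b\odot\nabla\chi$. We have $\chi=J_\lambda(b\cdot\nabla\Phi+\frac12\Delta\iota)$, and the expression in parentheses equals $\nabla\Phi\prec b+R$ up to a term of size $O(NA)$ in $\|\cdot\|_{1/3-\alpha}$. Hence
\[
\nabla\chi=\nabla\Phi\prec\nabla J_\lambda b+\nabla J_\lambda R+E,\qquad\|E\|_{4/3-\alpha-\epsilon}\lesssim NA .
\]
The resolvent identity $J-J_\lambda=\lambda J_\lambda J$ gives
\[
\|b\odot\nabla J_\lambda b-\mathbb B\|_{L^\infty}\lesssim N^2\lambda^{\alpha-1/2+\epsilon}.
\]
Let $R'=R-\nabla\Phi\cdot\mathbb B$. Since $1/3>2\alpha-1$, we have $\|\nabla\Phi\cdot\mathbb B\|_{1-2\alpha}\lesssim NA$. Take the resonant product of $b$ with the expansion of $\nabla\chi$. The commutator lemma and $\alpha<2/3$ give
\[
\|R'\|_{L^\infty}\lesssim N^2A\lambda^{\alpha-1/2+\epsilon}+N\lambda^{-(1-\alpha)/2+\epsilon}\|R'\|_{L^\infty}.
\]
For $\lambda\ge CN^C$ the last term can be absorbed. Therefore
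\[
\hn\chi+\hn{\nabla\chi}\lesssim\lambda^{-(2/3-\alpha)/2}NA+\lambda^{-1/3}\|R'\|_{L^\infty}\lesssim\lambda^{-(2/3-\alpha)/2}N^2A .
\]
Since $A\le C+\hn{\nabla\chi}$, this proves \eqref{eq:claim}.

Now apply this to $b=b_n^z$ for large $n$, with a fixed $\lambda$ that is polynomial in $N_z$. The function $e^{-\lambda t}\Phi_n$ solves the linear equation with a smooth bounded right-hand side and terminal value, both independent of $n$. By \cite[Theorem 3.10]{CC}, for $4/3<\gamma<2-\alpha$ the solution in $C_I\cC^\gamma$ is a locally Lipschitz function of the lift in $\mathcal X^\alpha$. So $\Phi_n$ and $\nabla\Phi_n$ converge uniformly. By \eqref{eq:res}, the limit $\Phi_z$ is a test function on $Q_z$ with $\cG\Phi_z=\lambda\chi_z$, and \eqref{eq:claim} gives the required bounds.
\end{proof}

\begin{proposition}\label{prop:pot}
Let $b=\nabla V$ with $V$ scalar, or $b^j=\partial_iV^{ij}$ with $V$ skew-symmetric. Assume that $V$ is time-independent with stationary increments, and that $N_z=1+[V]_{C^\beta(y+[-4,4]^d)}$ has all moments. Define $b_n$ by convolution with mollifiers supported in the unit ball. Then Assumption Z holds.
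\end{proposition}

\begin{proof}
Take $z=0$. Multiply the mollification of $V-V(0)$ by a cutoff that equals one on $[-2,2]^d$ and is supported in $(-3,3)^d$. This gives smooth potentials $V_n$ with $[V_n]_\beta\le CN_z$. Let $\chi_n$ be the bounded solution of $(\frac12\Delta+b\cdot\nabla-r^{-2})\chi_n=-b$ for the corresponding drift.

Rescale by $\chi(x)=\chi_n(rx)/r$ and $\hat V(x)=V_n(rx)$, so that $[\hat V]_\beta\le\epsilon:=CN_zr^\beta$. Fix $x_0$. The equation for $\chi$ can be written as
\[
(1-\tfrac12\Delta)\chi^i=\dv\bigl(E(\nabla\chi^i+e_i)\bigr)-E'\chi^i .
\]
Here $2E=E'=e^{2(\hat V-\hat V(x_0))}-1$ in the gradient case, and $E=\hat V-\hat V(x_0)$, $E'=0$ in the skew-symmetric case. For small $\epsilon$, the $C^\beta(B_1(x))$ norms of $E$ and $E'$ are at most $C\epsilon e^{|x-x_0|}$. The Green's function of $1-\frac12\Delta$ decays at the exponential rate $\sqrt2>1$. Schauder's estimate therefore gives
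\[
\|\chi\|_{C^{1+\beta}(B_1(x_0))}\le C\epsilon\bigl(1+\|\chi\|_{C^{1+\beta}(\R^d)}\bigr).
\]
Choose $r$ such that $\epsilon$ is a small constant, and take the supremum over $x_0$. This yields $\|\chi\|_{C^{1+\beta}}\le C\epsilon$.

The same estimate, applied to a difference, shows that the limiting equation has at most one solution in $C^{1+\beta}(\R^d)$. Hence $\chi_n$ converges in $C^1_{\rm loc}$. The limit $\chi_z$ satisfies $\cG(x+\chi_z)=r^{-2}\chi_z$ on $Q_z$, and $1/r$ is a constant times a power of $N_z$.
\end{proof}

\end{document}
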